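\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Energy identity for approximate biharmonic maps]{Energy identity for approximate intrinsic biharmonic maps into closed manifolds in supercritical dimensions}
\author{Claude}
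\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sequence of maps with bounded intrinsic second order energy from a domain of dimension $n\ge5$ into an arbitrary closed manifold. We prove that its defect measure is $(n-4)$-rectifiable and satisfies the energy identity, provided that the outer variations are bounded in $L^p$ for some $p>1$ and the inner variations are bounded as measures. This extends a theorem of Guo--Kang--Liu--Qi on stationary biharmonic maps into homogeneous spaces. In particular, the identity holds for smooth maps that are bounded in $W^{2,2}$ and have bitension fields bounded in $L^{4/3}$. Both exponents are sharp in every dimension $n\ge 5$.
\end{abstract}
\maketitle

\section{Introduction}

An energy identity says that the energy lost by a weakly convergent sequence of maps is accounted for by bubbles. Above the critical dimension, this loss is spread over a set of positive dimension. For stationary harmonic maps, Lin \cite{Lin} proved that the defect measure is rectifiable. Its density was identified by Lin--Rivi\`ere \cite{LR} for spheres and by Naber--Valtorta \cite{NV} for all closed targets; see also the recent Hessian estimates \cite{DWW,Li}.

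For stationary biharmonic maps, the identity was obtained by Guo--Wang--Xiang \cite{GWX} for the extrinsic energy and spherical targets, and by Guo--Kang--Liu--Qi \cite[Theorem 1.2]{GKLQ} for the intrinsic energy and homogeneous targets. Both proofs depend on the symmetries of the target. We show that in the second theorem the target may be arbitrary, and that the maps need be neither biharmonic nor stationary. As in Allard's compactness theorem for integral varifolds \cite{Al}, a bound on the first variation is enough.

Let $\Omega\subset\R^n$, $n\ge5$, be a bounded domain, and let $N\subset\R^m$ be a smooth closed manifold with second fundamental form $A^N$ and nearest point projection $\pi_N$. We study Moser's energy \cite{Mo}
\[
E(u)=\int_\Omega|H|^2\,dx,\qquad H_{\alpha\beta}=H_{\alpha\beta}(u)=(\nabla Du)_{\alpha\beta}=\partial_{\alpha\beta}u+A^N(u)(\partial_\alpha u,\partial_\beta u),
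\]
on the space $H^2(\Omega,N)=\{u\in W^{1,2}(\Omega,N):H(u)\in L^2\}$. We write $u_k\wto u$ in $H^2$ if $u_k\wto u$ in $W^{1,2}$ and $E(u_k)$ is bounded. Along a subsequence we then have
\begin{equation}\label{defect}
|H(u_k)|^2dx\wto|H(u)|^2dx+\nu,
\end{equation}
and $\nu\ge0$ is called the defect measure.

\begin{definition}
Let $u\in H^2\cap W^{2,2}_{\rm loc}(\Omega,N)$, let $f\in L^1$ be a tangent field along $u$, and let $h$ be an $\R^n$-valued Radon measure. We say that $u$ has first variation $(f,h)$ if
\begin{gather}
\frac{d}{dt}\Big|_{t=0}E(\pi_N(u+t\phi))=\int f\cdot\phi\,dx,\label{outer}\\
\int\Big(4H_{\alpha\gamma}\cdot H_{\beta\gamma}\,\partial_\beta\psi^\alpha+2H_{\alpha\beta}\cdot\partial_\gamma u\,\partial_{\alpha\beta}\psi^\gamma-|H|^2\Div\psi\Big)dx=\int\psi\cdot dh\label{inner}
\end{gather}
for all $\phi\in C_c^\infty(\Omega,\R^m)$ and $\psi\in C_c^\infty(\Omega,\R^n)$. We call $f$ the bitension field of $u$.
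\end{definition}

The left side of \eqref{inner} is the derivative of $E(u\circ(\mathrm{id}+t\psi))$ at $t=0$. Hence $h=(f\cdot Du)\,dx$ for smooth maps. Stationary biharmonic maps belong to $W^{2,2}_{\rm loc}$ by a theorem of Scheven \cite{Sch}, so they are exactly the maps with first variation $(0,0)$.

A \emph{bubble} is a nonconstant smooth map $\omega:\R^4\to N$ with zero bitension field, $E(\omega)<\infty$ and $D\omega\in L^4$. It is a \emph{bubble of $(u_k)$ at $x$} if, along a subsequence, $u_k(x_k+r_k\,\cdot)\to\omega\circ\pi$ in $L^2_{\rm loc}(\R^n)$ for some $x_k\to x$, $r_k\to0$ and an orthogonal projection $\pi:\R^n\to\R^4$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge5$ and $p>1$, and let $N$ be any smooth closed Riemannian manifold. Suppose that $u_k\wto u$ in $H^2(\Omega,N)$, that \eqref{defect} holds, and that $u_k$ has first variation $(f_k,h_k)$ with
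\[
\sup_k\big(\|f_k\|_{L^p(\Omega)}+|h_k|(\Omega)\big)<\infty .
\]
Then $\nu=\Theta\,\cH^{n-4}\llcorner\Sigma$ for a countably $(n-4)$-rectifiable set $\Sigma$. For $\cH^{n-4}$-a.e.\ $x\in\Sigma$ there are finitely many bubbles $\omega_1,\dots,\omega_{l_x}$ of $(u_k)$ at $x$ such that
\[
\Theta(x)=\sum_{i=1}^{l_x}E(\omega_i).
\]
\end{theorem}

The theorem of \cite{GKLQ} is the case in which $f_k=0$, $h_k=0$ and $N$ is homogeneous.

In dimension four, the energy identity for critical points of $E$ is due to Hornung--Moser \cite{HM}, and approximate biharmonic maps were treated in \cite{WZ,LaR,BL}. Concentration for almost harmonic maps above the critical dimension was studied by Moser \cite{Mo2}. In our setting the usual $\e$-regularity theorem is false. Indeed, a copy at scale $r$ of a fixed smooth map, constant outside a ball, contributes $O(r^{n-4})$ to $E$, $O(r^{n-4p})$ to $\int|f|^p$ and $O(r^{n-5})$ to $|h|$. So if $n\ge6$ and $p<n/4$, the sequence in Theorem \ref{main} may converge uniformly on no open set. For this reason the rectifiability of $\nu$ also needs a new proof.

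Our second result determines the exponent for which a bound on the bitension field alone suffices.

\begin{theorem}\label{sharp}
Let $n\ge5$.
\begin{enumerate}
\item Suppose that $u_k\wto u$ in $H^2(\Omega,N)$, that \eqref{defect} holds, and that $u_k$ has first variation $(f_k,(f_k\cdot Du_k)dx)$, as is the case for smooth maps. If $u_k$ is bounded in $W^{2,2}$ and $f_k$ is bounded in $L^{4/3}$, then the conclusions of Theorem \ref{main} hold. The $W^{2,2}$ bound can be dropped if $f_k$ is bounded in $L^{2n/(n+2)}$.
\item Every finite measure with compact support in $\Omega$ is the defect measure of a sequence of smooth maps $\Omega\to\Sp^4$ which is bounded in $W^{2,2}$ and satisfies $f_k\to0$ in $L^p$ for all $p<4/3$.
\item Theorem \ref{main} fails for $p=1$, even for smooth maps into $\Sp^5$ with $h_k=0$.
\end{enumerate}
\end{theorem}

Since $2n/(n+2)<2$, part (1) applies in every dimension to $H^2$-bounded time slices of smooth solutions of the gradient flow of $E$ along which $\|\partial_tu\|_{L^2}$ is bounded.

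The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item We derive a monotonicity formula with an error term.
\item We prove compactness at small energy. A set of small capacity is cut out, and the equation is tested with fields obtained by parallel transport along the mollifications of $u$. The idea of transporting frames in the scale variable comes from Tao's caloric gauge \cite{Tao}.
\item We prove rectifiability and describe the blow-up limits, following the scheme of \cite{Lin}.
\item We show that necks carry no energy. On a neck the map is close to $b+a\log|z|$ with $z\in\R^4$. For this function the monotonicity formula predicts a loss of density equal to \emph{twice} the neck energy. On the other hand, a count of mass shows that the average loss equals the neck energy. Stopping scales and moving centers are used in the spirit of \cite{NV}.
\end{enumerate}

We do not know whether $2n/(n+2)$ is optimal without the $W^{2,2}$ bound, or whether equi-integrability of $f_k$ is enough in Theorem \ref{main}. We also do not address the question raised in \cite{GKLQ} about the energy $\int|\operatorname{tr}H|^2$.

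\section{Monotonicity formula}

\subsection{Preliminaries}
Put $d=n-4$. We may assume $1<p\le5/4$, and we set $\gamma=4(p-1)\in(0,1]$. We write $u_{x,r}=u(x+r\,\cdot)$ and
\[
\mu_u=|H|^2dx,\qquad\lambda_u=|f|^pdx+|h|,\qquad\theta_u(x,r)=r^{-d}\int_{B_r(x)}\big(|H|^2+r^{-2}|Du|^2\big).
\]
By scaling,
\begin{equation}\label{scale}
\lambda_{u_{x,r}}(S)\le r^{\gamma-d}\lambda_u(x+rS)\qquad(r\le1).
\end{equation}
Since $H$ is the tangential part of $D^2u$, every $u\in H^2$ satisfies
\begin{equation}\label{kato}
\big|D|\partial_\alpha u|\big|\le|\nabla\partial_\alpha u|,\qquad\big|D|Du|\big|\le|H|,\qquad|D^2u-H|\le C|Du|^2 .
\end{equation}
Thus a bounded sequence in $H^2$ is locally bounded in $W^{1,2n/(n-2)}\cap W^{2,1}$. In particular, $u_k\wto u$ in $H^2$ implies $u_k\to u$ in $W^{1,2}_{\rm loc}$ and $H(u_k)\wto H(u)$ in $L^2$.

Let $\Pi(q)$ be the orthogonal projection onto $T_qN$. With $V=\Pi(u)\phi$, equation \eqref{outer} reads
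\begin{equation}\label{EL}
2\int H:\cL_u\phi=\int f\cdot\phi,\qquad(\cL_u\phi)_{\alpha\beta}=\nabla_\alpha\nabla_\beta V+R^N(V,\partial_\alpha u)\partial_\beta u .
\end{equation}
If $*$ denotes products with coefficients depending smoothly on $u$, then
\begin{equation}\label{Lexp}
\cL_u\phi=\Pi(u)D^2\phi+Du*D\phi+(H+Du*Du)*\phi .
\end{equation}
As $W^{2,2}\cap L^\infty\subset W^{1,4}_{\rm loc}$, mollification shows that \eqref{EL} holds for all compactly supported $\phi\in W^{2,2}\cap L^\infty$.

\subsection{The monotone quantity}
Let $\varphi(\rho)=c_d(1-\rho)_+^4$, normalized by $\int_{\R^d}\varphi(|y|)\,dy=1$, and let $K(\rho)=\rho^{n-3}|\varphi'(\rho)|$. With $\rho=|x|$, set
\begin{align*}
\Phi_u(0,1)&=\int_{B_1}\Big(\varphi|H|^2+\frac{3|\varphi'|}{\rho}\big(|Du|^2-|\partial_\rho u|^2\big)+\varphi''|\partial_\rho u|^2\Big)dx,\\
\cR_u(0,1)&=4(n-2)\int_{B_1}K(\rho)\,\rho^{-n}|x\cdot Du|^2\,dx .
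\end{align*}
Define $\Phi_u(x,r)$ and $\cR_u(x,r)$ by applying these formulas to $u_{x,r}$. By \eqref{kato} and Hardy's inequality,
\begin{equation}\label{compare}
C^{-1}\theta_u(x,r/2)\le\Phi_u(x,r)\le C\theta_u(x,r).
\end{equation}
For the same reason, the first order terms of $\Phi$ converge, locally uniformly in $(x,r)$, along weakly convergent sequences in $H^2$.

The next lemma is a version of the monotonicity formulas in \cite{CWY,An,Mo}. We derive it in full because the constant in $\cR$ will matter.

\begin{lemma}\label{mono}
If $u$ has first variation $(f,h)$, $B_R(x)\Subset\Omega$ and $0<r<R$, then
\[
\Phi_u(x,r)+\int_r^R\cR_u(x,s)\frac{ds}s\le\Phi_u(x,R)+\int_r^Rs^{-d}\int\varphi\Big(\frac{|x'-x|}s\Big)\,d|h|(x')\,ds .
\]
\end{lemma}

\begin{proof}
Take the center to be $0$. Consider the following functions of $t=\log\rho$:
\begin{gather*}
\mathcal E=\rho^{-d}\int_{B_\rho}|H|^2,\\
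(g,w,q,\tilde q)=\rho^{3-n}\int_{\partial B_\rho}\big(|Du|^2,\ |\partial_\rho u|^2,\ |H(x,\cdot)|^2,\ |\nabla(x\cdot Du)|^2\big).
\end{gather*}
A dot denotes $\partial_t$. From $\nabla(x\cdot Du)=H(x,\cdot)+Du$ we get $\tilde q=q+\dot g-g$.

In \eqref{inner} take $\psi=b(t)x$, with $b$ constant near $-\infty$, and put $\zeta=\Div\psi=nb+\dot b$. As $\psi$ is a gradient, the middle term of \eqref{inner} integrates to $-\int\partial_\alpha u\cdot\partial_\beta u\,\partial_{\alpha\beta}\zeta$. Hence
\[
\int\rho^d\Big[-(\dot{\mathcal E}+(n-4)\mathcal E)\big((n-4)b+\dot b\big)+4q\dot b-g\dot\zeta-w(\ddot\zeta-2\dot\zeta)\Big]dt=\int b\,x\cdot dh .
\]
We integrate by parts and use that $\dot b$ is an arbitrary test function. This gives
\[
-\dot{\mathcal E}+4q-(4-\partial_t)g+(\partial_t+n-2)(4-\partial_t)w=-\rho^{-d}\int_{B_\rho}x\cdot dh
\]
in distributions, that is,
\[
\partial_t\big(\mathcal E+3g+\dot w+(n-6)w\big)=4\tilde q+4(n-2)w+\rho^{-d}\int_{B_\rho}x\cdot dh .
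\]
We may pair this identity with $K(\rho/s)$, since $\rho^{n-3}(\mathcal E+g+\tilde q)$ is integrable near $t=-\infty$ by Hardy's inequality. Because $(n-3)K-\rho K'=\rho^{n-2}\varphi''$, the expression in parentheses pairs to $\Phi_u(0,s)$. Dropping $\tilde q\ge0$, we obtain
\[
s\,\partial_s\Phi_u(0,s)\ge\cR_u(0,s)+s^{-d}\int\varphi(|x|/s)\,x\cdot dh .
\]
Integration in $s$ completes the proof.
\end{proof}

\section{Small energy compactness via parallel transport}

Fix $\eta\in C_c^\infty(B_2,[0,1])$ with $\eta=1$ on $B_1$. Let $u^s$ be the mollification of $u$ at scale $s$ by a fixed radial kernel supported in $B_1$. The following proposition replaces $\e$-regularity.

\begin{proposition}\label{small}
There are $\e_0,\alpha,C>0$, depending only on $n,N,p$, with the following property. Let $u\in W^{2,2}(B_8,N)$ have first variation $(f,h)$, and suppose that
\[
\e:=\int_{B_8}(|H|^2+|Du|^2)\le\e_0,\qquad\delta:=\lambda_u(B_8)<\infty .
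\]
Then there is $\chi\in W^{2,2}(B_2,[0,1])$ such that, for all $0<s\le1$,
\begin{gather}
\|1-\chi\|_{W^{2,2}(B_2)}^2+\int_{B_2}\big(|D\chi|^4+(1-\chi)|H|^2\big)\le C\delta,\label{s1}\\
\int_{B_2\cap\{\chi>0\}}\big(|Du|^4+|D^2u^s|^2\big)\le C\e,\label{s2}\\
\Big|\int\eta\chi\,H:(H-D^2u^s)\Big|\le C(s^\alpha\e+\delta).\label{s3}
\end{gather}
\end{proposition}

\subsection{A frame with pointwise bounds}
Define
\begin{gather*}
a_i(x)=2^{-i}\fint_{B_{2^{-i}}(x)}|Du|,\qquad M(x)=\sup_{s\le1}\fint_{B_s(x)}|D^2u|,\\
A_j=\min\Big\{1,\sup_{i\ge j}a_i\Big\},\qquad Z_j=\sum_{i\ge j}a_i .
\end{gather*}
Put $U(x,s)=u^s(x)$. The map $u$ is bounded and the kernel has vanishing first moments. Together with Poincar\'e's inequality, this gives for $s\le2^{-j}$
\begin{equation}\label{moll}
\begin{gathered}
s|DU|\le CA_j,\qquad\int_0^{2^{-j}}|\partial_sU|\,ds\le CZ_j,\\
s|\partial_sU|+s^2|D\partial_sU|+s^2|D^2U|\le C\min\{A_j,s^2M\}.
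\end{gathered}
\end{equation}

Extend $\Pi$ to a smooth, compactly supported, symmetric matrix field on $\R^m$. The antisymmetric one-form $\Pi\,\mathrm d\Pi-\mathrm d\Pi\,\Pi$ defines a metric connection $\nabla$ on the trivial bundle $\R^m\times\R^m$. Along $N$ the field $\Pi$ is parallel, and $\nabla$ restricts to the Levi-Civita connection on $TN$. We use the same symbol for its pull-backs, which act on matrices column by column.

\begin{lemma}\label{frame}
For every $u\in W^{2,2}(B_2,N)$ there is $P\in W^{2,2}(B_1,O(m))$ such that, a.e.\ in $B_1$,
\begin{gather*}
|P-I|\le CZ_0,\qquad|\nabla P|\le CA_0(1+M)^{1/2},\\
|\nabla^2P|\le CA_0(1+M),\qquad|Du|^2\le CA_0(M+A_0).
\end{gather*}
\end{lemma}

\begin{proof}
Pull the connection back by $U$, and solve $\nabla_sP=0$ with $P(x,1)=I$. Fix $x$ with $M(x)<\infty$ and $A:=A_0(x)>0$; the case $A=0$ is trivial. Put $s_0=(A/(M+A))^{1/2}$ and $t=\max\{s,s_0\}$. By \eqref{moll},
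\[
|DU|+|\partial_sU|\le CA/t,\qquad|D^2U|+|D\partial_sU|\le CA/t^2 .
\]
Here the bound on $DU$ for $s<s_0$ follows by integrating $\partial_sDU$ from $s_0$. Letting $s\to0$ gives the estimate for $Du$.

The curvature $F_\alpha=[\nabla_s,\nabla_\alpha]$ is bilinear in $\partial_sU$ and $\partial_\alpha U$. Hence $|F|\le CA^2/t^2$ and $|\nabla F|\le CA^2/t^3$. Moreover,
\[
\nabla_s\nabla_\alpha P=F_\alpha P,\qquad\nabla_s\nabla_\beta\nabla_\alpha P=F_\beta\nabla_\alpha P+F_\alpha\nabla_\beta P+(\nabla_\beta F_\alpha)P,
\]
and $|\nabla P|+|\nabla^2P|\le CA$ at $s=1$. The connection is metric, so integration in $s$ yields
\[
|\nabla P|\le CA+CA^2/t,\qquad|\nabla^2P|\le CA+CA^2/t^2 .
\]
Also $|\partial_sP|\le C|\partial_sU|$. Thus $P(\cdot,s)$ satisfies the asserted bounds and converges a.e.\ as $s\to0$. Since $|DP|^2+|D^2P|\le C(1+M)\in L^2(B_1)$, it also converges weakly in $W^{2,2}$. As $u^s\to u$ in $W^{2,2}(B_1)$, the bounds pass to the limit.
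\end{proof}

\subsection{Proof of Proposition \ref{small}}
Until $\e_0\le1$ is fixed in Step 4, the constants do not depend on it. Put $\delta'=\delta/\e_0$.

\smallskip\noindent\textbf{Step 1. The good set.}
For $j\ge0$ let
\[
W_j=\big\{x\in B_4:|h|(B_{2^{-j}}(x))>\e_02^{-j(d-1/2)}\big\},\qquad G_j=B_4\setminus\bigcup_{i<j}W_i,
\]
and let $G=\bigcap_jG_j$. With $q=2n/(n+2)<2$, set
\[
\cM(x)=\sqrt\e+\sup_{s\le1}\Big(\fint_{B_s(x)}|H|^q\Big)^{1/q},\qquad\sigma=\cM^2\one_G\,dx .
\]
Lemma \ref{mono} and \eqref{compare} give $\theta_u(x,s)\le C\e_0$ for $x\in G_j$ and $2^{-j}\le s\le2$. On $B_s(x)$ we estimate $\cM$ by the maximal theorem for radii below $s$, and by this bound for larger radii. We get
\begin{equation}\label{morrey}
\int_{B_s(x)}\big(\cM^2+s^{-2}|Du|^2\big)\le C\e_0s^d\qquad(x\in G_j,\ 2^{-j}\le s\le1).
\end{equation}
The maximal theorem also gives $\sigma(\R^n)\le C\e$. Hence $\sigma(B_s(x))\le C\e_0s^d$ for all balls. On $G$ we have $a_i\le C\sqrt{\e_0}$, and we take $\e_0$ so small that this is at most $1$.

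We claim that
\begin{equation}\label{point}
|H|+|Du|^2+M\le C\cM\qquad\text{a.e.\ on }G .
\end{equation}
For $x\in G$ let $g_s=\fint_{B_s(x)}|Du|$. Then $g_s\le C/s$ and $g_1\le C\cM$. By \eqref{kato}, $|g_s-g_t|\le Ct\cM$ for $s\le t\le1$. The choice $t=\min\{1,\cM^{-1/2}\}$ shows that $g_s^2\le C\cM$ for all $s\le1$. The Sobolev--Poincar\'e inequality for $|Du|$ now gives
\[
\fint_{B_s(x)}|Du|^2\le2g_s^2+C\cM\,\theta_u(x,s)^{1/2}\le C\cM,
\]
and \eqref{point} follows from \eqref{kato}.

\smallskip\noindent\textbf{Step 2. The cutoff.}
Let $W_i^+$ be the $4\cdot2^{-i}$-neighborhood of $W_i$. A family of disjoint balls of radius $2^{-i}$ centered in $W_i$ has at most $\delta'2^{i(d-1/2)}$ members. So any subset of $W_i^+$ is covered by at most $C\delta'2^{i(d-1/2)}$ balls of radius $2^{-i}$ centered in that subset. By \eqref{morrey}, the function
\[
b_j=\sum_{i\ge j}\one_{W_i^+}\Big(2^{4i}+\one_{G_i}\big(\cM^2+4^i|Du|^2\big)\Big)
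\]
satisfies
\begin{equation}\label{bad}
\sigma(W_j^+)\le\int b_j\le C\delta'2^{-j/2}.
\end{equation}

Choose smooth $\zeta_i:\R^n\to[0,1]$ with $|D\zeta_i|^2+|D^2\zeta_i|\le C4^i$, equal to $0$ within distance $2^{-i}$ of $W_i$ and to $1$ beyond distance $2\cdot2^{-i}$. Put $\chi_j=\prod_{i\ge j}\zeta_i$ and $\chi=\chi_0$. We have $(\sum_{i\ge j}2^i\one_{W_i^+})^4\le Cb_j$, so the partial products are bounded in $W^{2,2}_{\rm loc}$ and $\chi_j\in W^{2,2}_{\rm loc}$. Clearly $G_j\cap\{\chi_j>0\}\subset G$. Looking at the least $i\ge j$ for which a given point lies in $W_i^+$, we also find
\begin{equation}\label{cut}
2^{4j}+\cM^2+4^j|Du|^2+|D\chi_j|^4+|D^2\chi_j|^2\le Cb_j\quad\text{a.e.\ on }G_j\cap\{\chi_j<1\}.
\end{equation}
The derivatives of $\chi_j$ vanish a.e.\ where $\chi_j\in\{0,1\}$. Once $\e_0$ is fixed, \eqref{s1} and \eqref{s2} follow from \eqref{point}--\eqref{cut}.

\smallskip\noindent\textbf{Step 3. Decay over one step.}
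Write $I_jg(x)=2^{jd}\int_{B_{2^{-j}}(x)}g$. We claim that there is $L\ge2$ such that, if $\e_0$ is small, $x\in B_2$, $\chi(x)>0$ and $j\ge1$, then
\begin{equation}\label{step}
a_{j-1+L}(x)\le2^{-L/2}a_{j-1}(x)+C\min\big\{1,\,I_j(\chi_jA_j\cM^2+|f|+b_j)(x)\big\}.
\end{equation}

Note that $B_{2^{-j}}(x)\subset G_j$. We rescale this ball to $B_1$ and keep the same letters. Thus $\cM$ is multiplied by $2^{-2j}$, while $f$ and $b_j$ are multiplied by $2^{-4j}$. Let
\[
J=\sup\Big\{\Big|\int D^2u:D^2\phi\Big|:\phi\in C_c^\infty(B_1,\R^m),\ \|\phi\|_{C^2}\le1\Big\}.
\]
Test \eqref{EL} with $\chi_jP\phi$, where $P$ is given by Lemma \ref{frame}. Since $\Pi(u)$ is parallel, \eqref{point} and \eqref{cut} give
\[
\big|H:\cL_u(\chi_jP\phi)-\chi_jH:D^2\phi\big|\le C\chi_j\cM\big(Z_j+A_j(1+\cM)\big)+Cb_j .
\]
In the same way, $|D^2u-\chi_jH|\le C\chi_jA_j(\cM+A_j)+Cb_j$. As $A_j\le Z_j$, we obtain
\[
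J\le C\int_{B_1}\Big(\chi_jA_j\cM^2+\chi_j(\cM+A_j)Z_j+|f|+b_j\Big).
\]
Let $\sqrt{\e_0}\le\tau\le1$. On $G$, Young's inequality gives
\[
(\cM+A_j)Z_j\le C\tau\sum_{i\ge0}2^{i/2}a_{j+i}+C\tau^{-1}A_j\cM^2 .
\]
Moreover, $\int_{B_1}a_{j+i}\le2^{-i}\int_{B_2}|Du|=C2^{-i}a_{j-1}(x)$. In the original variables this means
\[
J\le C\tau a_{j-1}(x)+C\tau^{-1}I_j(\chi_jA_j\cM^2+|f|+b_j)(x).
\]

By the Hahn--Banach theorem, $\Delta^2u$ is in $B_1$ a sum of derivatives of order at most two of measures with mass at most $CJ$. Convolving with the fundamental solution of $\Delta^2$, we find $u'$ with $\|Du'\|_{L^1(B_1)}\le CJ$ and $\Delta^2(u-u')=0$ in $B_1$. Interior estimates for $u-u'$ give
\[
a_{j-1+L}(x)\le C2^{-L}a_{j-1}(x)+C2^{nL}J .
\]
We choose first $L$ and then $\tau$. Since $a_{j-1+L}(x)\le1$, this proves \eqref{step}.

\smallskip\noindent\textbf{Step 4. Decay in $L^2(\sigma)$.}
Put $\bar A_j=\eta\chi A_j$, and let $M_\sigma$ be the centered maximal operator of $\sigma$. For $|x-x'|<2^{-i}$, the oscillation of $\eta\prod_{l<i}\zeta_l$ gives
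\[
(\eta\chi)(x)\,\chi_i(x')\le(\eta\chi)(x')+Co_i(x),\qquad o_i=2^{-i}+\sum_{l<i}2^{l-i}\one_{W_l^+}.
\]
Hence $\eta\chi\,I_i(\chi_iA_i\cM^2)\le C\e_0M_\sigma\bar A_i+Co_i$. Set $e_i=o_i+\min\{1,I_i(|f|+b_i)\}$. We iterate \eqref{step}, take the supremum over all indices at least $j$, and use that $\bar A_i$ decreases in $i$. This gives, $\sigma$-a.e.,
\begin{equation}\label{iter}
\bar A_j\le C2^{-j/2}+C\e_0\sum_{i\le j}2^{-(j-i)/2}M_\sigma\bar A_i+C\sum_{i\ge1}2^{-(j-i)_+/2}e_i .
\end{equation}

By H\"older's inequality, $\min\{1,I_i(|f|+b_i)\}^2\le CI_i(2^{-\gamma i}|f|^p+b_i)$. By Fubini's theorem, $\int I_ig\,d\sigma\le C\int g$ for $g\ge0$. Together with \eqref{bad}, these show that
\[
\|e_i\|_{L^2(\sigma)}\le C2^{-\gamma i/4}(\e+\delta')^{1/2}.
\]
By Besicovitch's covering theorem, the norm of $M_\sigma$ on $L^2(\sigma)$ is at most $C(n)$. Take norms in \eqref{iter}, multiply by $2^{\gamma j/4}$, and maximize over $j\le j_0$. For $\e_0$ small the middle term is absorbed, uniformly in $j_0$. We fix such an $\e_0$ and conclude that
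\begin{equation}\label{decay}
\|\bar A_j\|_{L^2(\sigma)}\le C2^{-\gamma j/4}(\e+\delta)^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 5. Proof of \eqref{s3}.}
Let $2^{-j-1}<s\le2^{-j}$ and $w=u-u^s$. By \eqref{moll} and \eqref{point}, a.e.\ on $G$,
\[
|w|\le C\min\{1,Z_j,s^2\cM\},\qquad|Dw|\le C\min\{(A_j\cM)^{1/2},s\cM\}.
\]
Test \eqref{EL} with $\eta\chi w$ and expand by \eqref{Lexp}. The main term is $\eta\chi H:D^2w=\eta\chi H:(H-D^2u^s)$. The other terms are estimated as follows.
\begin{itemize}
\item Those containing a derivative of $\chi$ are bounded by $Cb_0$.
\item The remaining ones with a derivative of $\eta$ are bounded by $Cs\cM^2\one_G$.
\item Those without derivatives of cutoffs are bounded by $C\eta\chi(A_j^{1/2}+Z_j)\cM^2$.
\end{itemize}
Since $p\le2$ and $w$ is bounded, $\int\eta\chi|f||w|\le\delta+C\int_G|w|^2\le\delta+Cs\e$. So the left side of \eqref{s3} is at most
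\[
C\delta+Cs\e+C\int\Big(\bar A_j^{1/2}+\sum_{i\ge j}\bar A_i\Big)d\sigma .
\]
By \eqref{decay} and H\"older's inequality, \eqref{s3} holds with $\alpha=\gamma/8$.\qed

\subsection{Compactness}

\begin{corollary}\label{cpt}
Let $u_k$ satisfy the hypotheses of Proposition \ref{small}, with $\e_k,\delta_k$ in place of $\e,\delta$.
\begin{enumerate}
\item If $u_k\wto u$ in $H^2$ with defect measure $\nu$, then $\nu(B_1)\le C\limsup\delta_k$. If $\delta_k\to0$, then $u\in W^{2,2}(B_1)$ and $u$ solves \eqref{EL} in $B_1$ with $f=0$.
\item Suppose that $t_k\to0$, $\e_k=O(t_k^2)$, $\delta_k=o(t_k^2)$ and $Du_k/t_k\wto Dv$ in $L^2(B_8)$. Then $\Delta^2v=0$ in $B_1$, and $H(u_k)/t_k\to D^2v$ in $L^2(B_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume $\delta_k\to\delta<\infty$ and, by \eqref{s1}, $\chi_k\to\chi$ in $L^2$. From \eqref{s1} and \eqref{s3},
\[
\int\eta|H(u)|^2+\int\eta\,d\nu\le\int\eta\chi H(u):D^2u^s+C(s^\alpha+\delta).
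\]
By \eqref{s2}, $\chi D^2u^s$ is bounded in $L^2(B_2)$, so it converges weakly to $\chi D^2u$ as $s\to0$. Since $H(u):D^2u=|H(u)|^2$, we get $\nu(B_1)\le C\delta$.

If $\delta=0$, then $H(u_k)\to H(u)$ in $L^2(B_1)$, and $Du\in L^4(B_1)$ by \eqref{s2}. For $\phi\in C_c^\infty(B_1,\R^m)$, the fields $\cL_{u_k}(\chi_k\phi)$ are bounded in $L^2$ and converge in measure to $\cL_u\phi$. Hence they converge weakly, and \eqref{EL} passes to the limit.

(2) By \eqref{kato}, $H(u_k)/t_k\wto D^2v$ in $L^2$. By \eqref{s1} and \eqref{s2}, $\cL_{u_k}(\chi_k\phi)-\Pi(u_k)D^2\phi\to0$ in $L^2$. Also $\|f_k\|_{L^1}\le C\delta_k^{1/p}=o(t_k)$. Dividing \eqref{EL} by $t_k$ gives $\Delta^2v=0$. Dividing \eqref{s1} and \eqref{s3} by $t_k^2$ gives
\[
\limsup_k t_k^{-2}\int\eta|H(u_k)|^2\le\int\eta\,D^2v:D^2v^s+Cs^\alpha .
\]
Letting $s\to0$ proves strong convergence.
\end{proof}

\section{Construction of the bubbles}

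Let $u_k$ be as in Theorem \ref{main}. We may assume $\lambda_{u_k}\wto\lambda$. Put $\mu=\mu_u+\nu$ and $\Phi(x,r)=\lim_k\Phi_{u_k}(x,r)$. By \eqref{compare}, there is $\e_*=\e_*(n,N,p)>0$ such that Corollary \ref{cpt} applies to $(u_k)_{x,r}$ whenever $B_{16r}(x)\Subset\Omega$ and $\Phi(x,16r)<\e_*$. For $r\le1$, \eqref{scale} then gives
\begin{equation}\label{nodefect}
\Phi(x,16r)<\e_*\quad\Longrightarrow\quad\nu(B_r(x))\le Cr^\gamma\lambda(\overline{B_{8r}(x)}).
\end{equation}

\subsection{Rectifiability of the defect measure}

\begin{proposition}\label{rect}
We have $\nu=\Theta\cH^d\llcorner\Sigma$, where $\Sigma$ is countably $d$-rectifiable and $\e_*\le\Theta<\infty$. For $\nu$-a.e.\ $x$, as $r\to0$,
\begin{equation}\label{generic}
r^{-d}\nu(x+r\,\cdot)\wto\Theta(x)\cH^d\llcorner T_x\Sigma,\qquad\theta_u(x,r)\to0,\qquad\lambda(B_r(x))=O(r^d).
\end{equation}
\end{proposition}

\begin{proof}
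For $\mu$-a.e.\ $x$ there is $C_x$ with $\lambda(B_r(x))\le C_x\mu(B_r(x))$ for all small $r$. Since $\varphi$ is decreasing, Lemma \ref{mono} gives
\[
\Phi(x,r)\le\Phi(x,R)+C_x\int_r^R\Phi(x,s)\,ds
\]
for small $r<R$. So $e^{C_xr}\Phi(x,r)$ is nondecreasing, and $\Theta(x)=\lim_{r\to0}\Phi(x,r)$ exists and is finite. In particular $\nu\ll\cH^d$.

Fix $r_0>0$, and consider the points at which $B_{16r_0}(x)\Subset\Omega$ and $\Phi(x,16r)<\e_*$ for all $r\le r_0$. Cover this set by balls of radius $r$ whose centers lie in the set and are $r$-separated. By \eqref{nodefect}, its $\nu$-measure is at most $Cr^\gamma\lambda(\Omega)$, and hence is zero. Thus $\Theta\ge\e_*$ holds $\nu$-a.e.

At $\cH^d$-a.e.\ point, $r^{-d}\mu_u(B_r(x))\to0$. At such a point $\theta_u(x,r)\to0$ as well. Indeed, by \eqref{kato} and Poincar\'e's inequality, $a(r)=r(\fint_{B_r(x)}|Du|^2)^{1/2}$ satisfies
\[
a(r/2)\le\tfrac12a(r)+C\big(r^{-d}\mu_u(B_r(x))\big)^{1/2}.
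\]
So for $\nu$-a.e.\ $x$, each limit $\bar\nu$ of the measures $r^{-d}\nu(x+r\,\cdot)$ satisfies
\[
c_d\int(s-|\xi|)_+^4\,d\bar\nu(\xi)=\Theta(x)s^n\qquad(s>0).
\]
Differentiating four times gives $\bar\nu(B_s)=\Theta(x)|B_1^d|s^d$. Therefore the $d$-density of $\nu$ exists and equals $\Theta(x)\in(0,\infty)$ for $\nu$-a.e.\ $x$. By Preiss's theorem \cite{Pr}, a Radon measure whose $d$-density exists and is positive and finite almost everywhere is $d$-rectifiable. All the assertions follow.
\end{proof}

\subsection{Reduction to dimension four}
Fix a point $x_0$ at which \eqref{generic} holds. Choose coordinates $x=(y,z)\in\R^d\times\R^4$ such that $T_{x_0}\Sigma=\{z=0\}$. Let $\mathcal S$ be the set of finite sums, including the empty sum, of energies of bubbles of $(u_k)$ at $x_0$ with $\pi(y,z)=z$.

We use two results in dimension four.
\begin{itemize}
\item Every $W^{2,2}$ solution of \eqref{EL} with $f=0$ is smooth \cite{GS}.
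\item Let $\omega_i$ be such solutions on a ball, bounded in $W^{2,2}$. Along a subsequence, their energy measures converge to that of the weak limit plus finitely many atoms. Each atom is a finite sum of energies of bubbles, and these bubbles are constructed as limits of translates and dilates of the $\omega_i$ \cite{HM}.
\end{itemize}

\begin{lemma}\label{closed}
Every bubble satisfies $\|D\omega\|_{L^4}^2\le CE(\omega)$ and $E(\omega)\ge\e_*$. The set $\mathcal S$ is closed.
\end{lemma}

\begin{proof}
The first bound is Sobolev's inequality for $|D\omega|$, and it shows $E(\omega)>0$. The maps $(y,z)\mapsto\omega(kz)$ have zero first variation. Their gradients tend to zero in $L^2_{\rm loc}$, and their defect measure is $E(\omega)\cH^d\llcorner\{z=0\}$. So \eqref{nodefect}, applied to this sequence, gives $E(\omega)\ge\e_*$.

By this lower bound, it remains to consider a finite limit $\lim_iE(\omega_i)$ of energies of single bubbles at $x_0$. Dilate $\omega_i$ so that $\int_{|z|>1/i}(|H(\omega_i)|^2+|D\omega_i|^4)\to0$. By \cite{HM}, the limit is a finite sum of energies of bubbles that are limits of rescalings of the $\omega_i$. A diagonal argument shows that these are bubbles of $(u_k)$ at $x_0$.
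\end{proof}

A \emph{blow-up sequence} is a sequence $v_k=(u_{j_k})_{x_k,r_k}$ with $j_k\to\infty$, $x_k\to x_0$ and $r_k\to0$. Put $\Lambda_v=\lambda_v+|\nabla D_yv|^2dx$. We call a blow-up sequence \emph{cylindrical} if
\begin{equation}\label{cyl}
\Lambda_{v_k}(B_R)\to0\ \text{ for all }R,\qquad\sup_{R\ge1}\limsup_k\theta_{v_k}(0,R)<\infty .
\end{equation}

\begin{lemma}\label{structure}
A cylindrical sequence has a subsequence such that $v_k\to\omega(z)$ in $W^{1,2}_{\rm loc}(\R^n)$ and
\[
\mu_{v_k}\wto dy\otimes\Big(|H(\omega)|^2dz+\sum_{i=1}^I\Theta_i\delta_{z_i}\Big).
\]
Here $\omega$ is a constant or a bubble, $0\le I<\infty$, the $z_i$ are distinct, and $\Theta_i\ge\e_*$.
\end{lemma}

\begin{proof}
A limit $v$ satisfies $\nabla D_yv=0$. So $|D_yv|$ is constant by \eqref{kato}, and it vanishes by \eqref{cyl}. Thus $v=\omega(z)$. Sobolev's inequality on the balls $B_R^4$, together with \eqref{kato} and \eqref{cyl}, gives $D\omega\in L^4(\R^4)$. Hence $\omega\in W^{2,2}_{\rm loc}$.

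Testing \eqref{inner} with fields parallel to $\R^d$ shows that the limit of $\mu_{v_k}$ has the form $dy\otimes\bar\mu$. The measure $\bar\mu$ is finite by \eqref{cyl}. Since $D\omega\in L^4$,
\[
\lim_{r\to0}\lim_k\Phi_{v_k}((y,z),r)=\bar\mu(\{z\}).
\]
Let $z_i$ be the atoms of $\bar\mu$ of mass at least $\e_*$. By Corollary \ref{cpt}(1), away from these points there is no defect, and $\omega$ solves \eqref{EL} with $f=0$. Points of $\R^4$ have zero $W^{2,2}$-capacity, so the equation holds on all of $\R^4$. Therefore $\omega$ is smooth.
\end{proof}

From now on we always pass to such a subsequence. We call $E(\omega)+\sum_i\Theta_i$ its \emph{mass}. By the normalization of $\varphi$,
\begin{equation}\label{mass}
\text{mass}\le\limsup_{R\to\infty}\lim_k\Phi_{v_k}(0,R).
\end{equation}
The sequence is \emph{flat} if $\omega$ is constant and $I=1$. A flat sequence is \emph{centered} if $z_1=0$.

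\begin{lemma}\label{flat}
The number $\Theta(x_0)$, and each $\Theta_i$ in Lemma \ref{structure}, is the mass of a centered flat sequence.
\end{lemma}

\begin{proof}
Denote the number by $\Theta$. We rescale at $x_0$, using \eqref{generic} and \eqref{scale}, or at $(0,z_i)$ respectively. A diagonal argument gives a blow-up sequence such that, locally,
\[
\lambda_{v_k}\to0,\qquad Dv_k\to0\ \text{ in }L^2,\qquad\mu_{v_k}\wto\Theta\cH^d\llcorner\{z=0\}.
\]
Take $\psi=\xi(x)(0,z)$ in \eqref{inner}, with $\xi\in C_c^\infty(\R^n)$. The integrand is
\[
-4\xi|\nabla D_yv_k|^2+O\big(|z||H(v_k)|^2+|H(v_k)||Dv_k|\big).
\]
Hence $\nabla D_yv_k\to0$ in $L^2_{\rm loc}$, and \eqref{cyl} holds.
\end{proof}

\section{Proof of the energy identity theorem}

The main point is that almost no mass is lost before a flat sequence splits or produces a bubble.

\begin{proposition}\label{key}
Let $(v_k)$ be a centered flat sequence of mass $\Theta$, and let $0<\tau<\Theta$. Then there is a cylindrical sequence which is not flat and whose mass lies in $[\Theta-\tau,\Theta]$.
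\end{proposition}

We suppose that no such sequence exists, and reach a contradiction in the next two subsections. Write $\mu_k=\mu_{v_k}$. All terms $o(\cdot)$ refer to $k\to\infty$ and are uniform in the other variables.

\subsection{A stopping time decomposition}
Choose $R_k\to\infty$ and positive $\eta_k\to0$ such that $\Lambda_k=\Lambda_{v_k}\llcorner B_{R_k}$ has mass at most $\eta_k^2$. Let $Q_0=[0,1)^d$ and
\[
Y_k=\big\{y\in Q_0:\Lambda_k(B^d_r(y)\times\R^4)\le\eta_kr^d\ \text{ for all }r>0\big\}.
\]
By the maximal theorem, $|Q_0\setminus Y_k|\le C\eta_k$. For $x\in Y_k\times\overline{B_2^4}$ and $0<r\le1$, Lemma \ref{mono} gives
\begin{equation}\label{drop}
\Phi_{v_k}(x,r)+\int_r^1\cR_{v_k}(x,s)\frac{ds}s\le\Phi_{v_k}(x,1)+C\eta_k\le\Theta+o(1).
\end{equation}
For any choice of such points $x_k$ and radii $r_k$, we therefore have $\limsup_k\Phi_{v_k}(x_k,Rr_k)\le\Theta$ for every $R$. (Radii $Rr_k\in[1,R]$ are covered by the convergence of $v_k$.) So $(v_k)_{x_k,r_k}$ is cylindrical, and its mass is at most $\Theta$ by \eqref{mass}. By our supposition, it is flat whenever its mass is at least $\Theta-\tau$.

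For each $k$ we build a tree of dyadic cubes $Q\subset Q_0$, with side lengths $\ell_Q$ and associated points $c_Q\in\R^4$. We start with $Q_0$ and $c_{Q_0}=0$. For a cube in the tree put
\[
T_Q=Q\times B^4_{\ell_Q}(c_Q),\qquad m_Q=\mu_k(T_Q)/|Q| .
\]
Call $Q$ \emph{active} if $Q\cap Y_k\ne\emptyset$ and $m_Q>\Theta-\tau$. If $Q$ is active, we add its $2^d$ children $Q'$ to the tree, all with $c_{Q'}=\fint_{T_Q}z\,d\mu_k$. Note that $|c_Q|\le2$. Since $m_{Q_0}\to\Theta$, the cube $Q_0$ is active for large $k$.

\smallskip\noindent\textbf{Claim 1.} \emph{Choose for each $k$ an active cube $Q$ and a point $y\in Q$. Then every convergent subsequence of $(v_k)_{(y,c_Q),\ell_Q}$ is flat and centered, with mass $\lim m_Q$.}

\smallskip
After a bounded translation parallel to $\R^d$, we may assume $y\in Y_k$. The mass is at least $\limsup m_Q\ge\Theta-\tau$. So the sequence is flat, and it concentrates on a plane $\{z=z_1\}$. If $Q=Q_0$, then $z_1=0$. Otherwise the rescaled box of the parent of $Q$ is bounded and has energy bounded from below. The mean of $z$ over this box therefore tends to $z_1$. This mean is $0$ by the definition of $c_Q$, which proves the claim.

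\smallskip
It follows that, for every active $Q$ and each of its children $Q'$,
\begin{equation}\label{child}
|c_{Q'}-c_Q|=o(\ell_Q),\qquad m_{Q'}=m_Q+o(1)\le\Theta+o(1).
\end{equation}
Moreover, for active cubes $Q$ and $\tilde Q$,
\begin{equation}\label{near}
\ell_{\tilde Q}\le\ell_Q,\quad\dist(Q,\tilde Q)\le2n\ell_Q\quad\Longrightarrow\quad|c_Q-c_{\tilde Q}|=o(\ell_Q).
\end{equation}
To see this, first let the cubes have equal size, and assume in addition that $|c_Q-c_{\tilde Q}|\le\ell_Q$. Their rescalings then differ by a bounded translation and are both centered, which gives the conclusion. For large $k$, the additional assumption passes from parents to children by this conclusion and \eqref{child}. So it always holds. For cubes of different size, replace $\tilde Q$ by its ancestor of side $\ell_Q$ and sum \eqref{child}.

Let $\kappa=\kappa(n)\in(0,1/4)$ be the constant chosen in the next subsection. Let $Q^*$ be the $n\ell_Q$-neighborhood of $Q$, and set
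\[
\cA_Q=Q^*\times\{\kappa\ell_Q/2<|z-c_Q|<3\ell_Q\}.
\]

\smallskip\noindent\textbf{Claim 2.} \emph{With the sums taken over all active cubes,}
\[
\sum_Q\int_{\cA_Q}\big(|H(v_k)|^2+\ell_Q^{-2}|Dv_k|^2\big)\le C,\qquad\sum_Q\Lambda_k(\cA_Q)\to0 .
\]

Fix $y$ and consider the active cubes with $y\in Q^*$. There are at most $C$ of each size. By \eqref{near}, there is a point $c(y)$ with $|c_Q-c(y)|\le\kappa\ell_Q/4$ for all of them. Thus $(y,z)\in\cA_Q$ forces $\kappa\ell_Q/4\le|z-c(y)|\le4\ell_Q$. Consequently,
\[
\sum_Q\one_{\cA_Q}\le C,\qquad\sum_Q\ell_Q^{-2}\one_{\cA_Q}\le C|z-c(y)|^{-2}.
\]
All the sets $\cA_Q$ lie in a fixed ball. The claim follows from \eqref{kato} and Hardy's inequality on the slices $\{y\}\times B^4_6$.

\smallskip
We now count mass. For fixed $k$, the active boxes $T_Q$ of side $2^{-j}$ have total volume $O(2^{-4j})$. So their total energy tends to zero as $j\to\infty$. Since $m_Q>\Theta-\tau$, the total measure of their bases tends to zero too. Hence a.e.\ $y\in Q_0$ lies in a finite chain $Q_0\supset Q_1\supset\dots\supset Q_J$ of the tree, with $J=J(y)$, in which only $Q_J$ is inactive.

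By \eqref{child}, an active box $T_Q$ contains the boxes of its children. Let $S_Q$ be the shell that remains when these are removed. For $0\le j<J(y)$ put
\begin{gather*}
s_j=2^{jd}\mu_k(S_{Q_j}),\qquad g_j=2^{jd}\Lambda_k(\cA_{Q_j}),\\
e_j=2^{jd}\int_{\cA_{Q_j}}\big(|H(v_k)|^2+4^j|Dv_k|^2\big),
\end{gather*}
and let $\cN(y)=\sum_{j<J}s_j$. If $y\in Y_k$, then $m_{Q_J}\le\Theta-\tau$. With \eqref{child}, this gives
\[
\int_{Q_0}\cN\,dy=m_{Q_0}-\int_{Q_0}m_{Q_J}\,dy\ge\tau-o(1).
\]
On an active cube $Q$ of side $2^{-i}$, the function $s_i$ is constant and $\int_Q\sum_{j\ge i}s_j\le\mu_k(T_Q)\le C|Q|$. Hence
\[
\int\cN^2\le2\sum_i\int s_i\sum_{j\ge i}s_j\le C\int\cN\le C .
\]
By the Cauchy--Schwarz inequality, the measure of $\{\cN\ge3\tau/4\}$ is bounded from below. Using Claim 2 and Chebyshev's inequality, we can therefore choose $y_k\in Y_k$ whose chain satisfies
\begin{equation}\label{chain}
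\sum_{j<J}s_j\ge\frac{3\tau}4,\qquad\sum_{j<J}e_j\le C,\qquad\sum_{j<J}g_j\to0,\qquad\max_{j<J}e_j\to0 .
\end{equation}
The last property comes from Claim 1.

Let $x_k=(y_k,c_{Q_J})$. Claim 1, applied to $Q_{J-1}$, gives $\Phi_{v_k}(x_k,2^{-J})\ge\Theta-\tau-o(1)$. So \eqref{drop} yields
\begin{equation}\label{upper}
\sum_{j<J}\cR_j\le\tau+o(1),\qquad\cR_j:=\int_{2^{-j-1}}^{2^{-j}}\cR_{v_k}(x_k,s)\frac{ds}s .
\end{equation}

\subsection{Estimate on the neck}
Consider the function $w=b+a\log|z|$, with $a,b\in\R^m$. We have $|D^2w|^2=4|a|^2|z|^{-4}$ and $x\cdot Dw=a$. Furthermore,
\[
\int_0^1K(\rho)\frac{d\rho}\rho=\frac1{|B_1^d|},\qquad n(n-2)|B_1^n|=4\pi^2|B_1^d| .
\]
It follows that
\begin{equation}\label{two}
\begin{aligned}
\int_{1/2<|z|<1}|D^2w|^2dz&=8\pi^2|a|^2\log2,\\
\int_{1/2}^1\cR_w(0,s)\frac{ds}s&=16\pi^2|a|^2\log2 .
\end{aligned}
\end{equation}
Fix $\kappa$ so small that the region $\{|z|>\kappa\}$ contributes at least $12\pi^2|a|^2\log2$ to the second integral.

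\smallskip\noindent\textbf{Claim 3.} \emph{We have $\sum_{j<J}\big(\tfrac32s_j-\cR_j\big)_+\to0$.}

\smallskip
Put $\bar e_j=\sum_{i<J}2^{-|i-j|}e_i$, and define $\bar g_j$ in the same way. Choose integers $L_k\to\infty$ with $L_k(\max e_j+\sum g_j)\to0$. Call $j$ \emph{regular} if $L_k\le j\le J-L_k$ and $L_k\bar g_j<\bar e_j$. Since $s_j\le e_j\le\bar e_j$, the sum of $s_j$ over the other indices is at most $2L_k\max e_j+3L_k\sum g_j$, which tends to zero. Also $\sum\bar e_j\le C$. So it suffices to show that
\begin{equation}\label{reg}
\big(\tfrac32s_j-\cR_j\big)_+=o(\bar e_j)
\end{equation}
along every sequence of regular indices $j=j_k$. We may pass to subsequences freely.

Let $w_k=(v_k)_{x_k,2^{-j}}$ and $t_k=\bar e_j^{1/2}\to0$. For $i\in\mathbb Z$ put
\[
\cA_i=2^{-i}\{|y|<n,\ \kappa<|z|<2\},\qquad\mathcal C=\bigcup_i\cA_i .
\]
By \eqref{child}, $x_k+\cA_l\subset\cA_{Q_l}$ for $0\le l<J$. Thus, for fixed $i$ and large $k$,
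\[
2^{id}\int_{\cA_i}\big(|H(w_k)|^2+4^i|Dw_k|^2\big)\le2^{|i|}t_k^2,\qquad\Lambda_{w_k}(\cA_i)=o(t_k^2).
\]
The open set $\mathcal C$ is connected. So, after subtracting constants, $w_k/t_k\wto w$ in $W^{1,2}_{\rm loc}(\mathcal C)$. Corollary \ref{cpt}(2), applied on small balls, shows that $\Delta^2w=0$ and $H(w_k)/t_k\to D^2w$ in $L^2_{\rm loc}(\mathcal C)$. In addition,
\begin{equation}\label{growth}
DD_yw=0,\qquad\fint_{\cA_i}|z|^2|Dw|^2\le C2^{|i|}.
\end{equation}

Letting $i\to-\infty$ shows that the constant $D_yw$ is zero. The sections of $\mathcal C$ at fixed $z\neq0$ are balls, so $w$ is a biharmonic function of $z\in\R^4\setminus\{0\}$. Expand it in spherical harmonics, with $r=|z|$. The coefficients of degree $l\ge1$ are combinations of $r^{\pm l}$ and $r^{\pm(l+2)}$. The coefficient of degree $0$ is a combination of $1$, $\log r$ and $r^{\pm2}$. The growth bound in \eqref{growth} leaves only $w=b+a\log|z|$.

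The rescaled shells converge to the product of a unit cube with $\{1/2<|z|<1\}$. By \eqref{two}, the choice of $\kappa$ and weak lower semicontinuity on $\cA_0$,
\[
s_j/t_k^2\to8\pi^2|a|^2\log2,\qquad\liminf_k\cR_j/t_k^2\ge12\pi^2|a|^2\log2 .
\]
This proves \eqref{reg}, and hence Claim 3.

\smallskip
Claim 3, \eqref{chain} and \eqref{upper} give $\frac98\tau\le\tau+o(1)$. This contradiction proves Proposition \ref{key}.\qed

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rect} and Lemma \ref{flat}, it suffices to show that the mass $\Theta$ of every centered flat sequence lies in $\mathcal S$. We use induction on the integer part of $\Theta/\e_*$. There are no flat sequences with $\Theta<\e_*$.

Given $\tau\in(0,\Theta)$, take the sequence provided by Proposition \ref{key}. It has positive mass and is not flat, so either $\omega$ is a bubble or $I\ge2$. In both cases each $\Theta_i$ is at most $\Theta-\e_*$. By Lemma \ref{flat} and the induction hypothesis, $\Theta_i\in\mathcal S$. Hence
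\[
E(\omega)+\sum_i\Theta_i\in\mathcal S\cap[\Theta-\tau,\Theta].
\]
Since $\tau$ is arbitrary and $\mathcal S$ is closed, $\Theta\in\mathcal S$.
\end{proof}

\section{Sharpness of the exponents}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) In the first case $Du_k$ is locally bounded in $L^4$. In the second it is locally bounded in $L^{2n/(n-2)}$. So $f_k\cdot Du_k$ is locally bounded in $L^1$, and Theorem \ref{main} applies on compactly contained subdomains.

\smallskip
For the examples we need an explicit bubble. Consider maps $\omega=(\cos\beta,\sin\beta\,z/|z|)$ into $\Sp^4$, where $\beta$ is a function of $t=\log|z|$. With $s=\sin\beta$ and $c=\cos\beta$,
\[
E(\omega)=2\pi^2\int\Big((\ddot\beta-\dot\beta)^2+6(c\dot\beta-s)^2+3(\dot\beta-sc)^2\Big)dt .
\]
Up to a total derivative, the integrand equals
\[
(\ddot\beta-sc)^2+(6+2c^2)(\dot\beta-s)^2 .
\]
Both squares vanish for $\beta=2\arctan|z|$. The resulting map $\omega$, an inverse stereographic projection, is thus critical among $O(4)$-equivariant maps. Its bitension field is equivariant, and hence zero. With $q=\omega(\infty)$ we have $|D^j(\omega-q)|\le C_j(1+|z|)^{-1-j}$. So $\omega$ is a bubble.

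\smallskip
(2) Write $x=(x',x'')\in\R^{d+1}\times\R^3$ and $z(x)=(|x'|-1,x'')$. For small $r>0$, let $w_r=\omega(z(x)/r)$ where $|z(x)|\le1/4$, and $w_r=q$ where $|z(x)|\ge1/2$. In between, interpolate smoothly so that $w_r-q$ is $O(r)$ in $C^4$. Then $\|D^2w_r\|_{L^2}\le C$. As $r\to0$, we have $w_r-q\to0$ in $W^{1,2}$ and $E(w_r)\to c_0:=|\Sp^d|E(\omega)$.

The bitension field is a sum of products of derivatives of total order four. Expand that of $w_r$ by the chain rule. Since $Dz$ has orthonormal rows, the terms with no higher derivative of $z(x)$ add up to the bitension field of $\omega(\cdot/r)$, which is zero. In the other terms, the derivatives of $\omega(\cdot/r)$ have total order at most three. Therefore
\[
|f(w_r)|\le Cr(r+|z(x)|)^{-4},\qquad\int|f(w_r)|^p\le C_p\,r^{4-3p}\quad(1<p<4/3).
\]

The given measure is a weak limit of measures $g_k\,dx$ with bounded masses and $0\le g_k\in C_c^\infty(\Omega)$. For fixed $k$, take a grid of cubes $Q$ of side $\ell\le1/k$ with centers $x_Q$. Define $R_Q$ by $c_0R_Q^d=\int_Qg_k$. Then $R_Q\le C_k\ell^{n/d}<\ell/4$ if $\ell$ is small. Put $u_k=w_r((\cdot-x_Q)/R_Q)$ on each cube with $R_Q>0$, and $u_k=q$ elsewhere. These maps are smooth, and $\int|D^2u_k|^2\le C\sum_QR_Q^d\le C$. Finally, for $k\ge4$, choose $r\le1/k$ so small that
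\[
\|u_k-q\|_{W^{1,2}}+\|f_k\|_{L^{4/3-1/k}}\le1/k .
\]
This sequence has the prescribed defect measure.

\smallskip
(3) Let $0<a<1$. For a map $w$ into $\Sp^4$, put $w_a=(aw,\sqrt{1-a^2})\in\Sp^5$. With $g_{\alpha\beta}=\partial_\alpha w\cdot\partial_\beta w$,
\[
|H(w_a)|^2=a^2|H(w)|^2+a^2(1-a^2)|g|^2 .
\]
Take $w(y,z)=\omega(kz)$ and $u_k=w_a$ on $\Omega=B_1$. The first term has zero inner variation. So does the second: by conformality of $\omega$, its stress tensor $4g^2-|g|^2I$ equals $-|g|^2$ times the projection onto $\R^d$, and this is divergence free. Thus $h_k=0$.

The bitension field of $\omega_a$ is $O((1+|z|)^{-5})$, so $f_k$ is bounded in $L^1$. The defect measure has density $E(\omega_a)\in(0,Ca^2]$ on $\{z=0\}$. By Lemma \ref{closed}, for small $a$ this is less than the energy of any bubble in $\Sp^5$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).
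\bibitem{An} G. Angelsberg, \emph{A monotonicity formula for stationary biharmonic maps}, Math. Z. 252 (2006).
\bibitem{BL} C. Breiner and T. Lamm, \emph{Compactness results for sequences of approximate biharmonic maps}, Pacific J. Math. 276 (2015).
\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, \emph{A regularity theory of biharmonic maps}, Comm. Pure Appl. Math. 52 (1999).
\bibitem{DWW} Z. Dai, H. Wang and W. Wang, \emph{$W^{2,1}$ estimate for stationary harmonic maps}, arXiv:2612.14977.
\bibitem{GS} A. Gastel and C. Scheven, \emph{Regularity of polyharmonic maps in the critical dimension}, Comm. Anal. Geom. 17 (2009).
\bibitem{GKLQ} C.-Y. Guo, Y.-T. Kang, M.-L. Liu and W.-J. Qi, \emph{Energy identity for intrinsic stationary biharmonic mappings into homogeneous spaces in supercritical dimensions}, arXiv preprint, August 2026.
\bibitem{GWX} C.-Y. Guo, C. Wang and C.-L. Xiang, work of 2026 on the energy identity for extrinsic stationary biharmonic maps into spheres, as cited in \cite{GKLQ}.
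\bibitem{HM} P. Hornung and R. Moser, \emph{Energy identity for intrinsically biharmonic maps in four dimensions}, Anal. PDE 5 (2012).
\bibitem{LaR} P. Laurain and T. Rivi\`ere, \emph{Energy quantization for biharmonic maps}, Adv. Calc. Var. 6 (2013).
\bibitem{Li} X. Li, \emph{Hessian estimates for stationary harmonic maps}, arXiv:2612.13666.
\bibitem{Lin} F.-H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. 149 (1999).
\bibitem{LR} F.-H. Lin and T. Rivi\`ere, \emph{Energy quantization for harmonic maps}, Duke Math. J. 111 (2002).
\bibitem{Mo2} R. Moser, \emph{Energy concentration for almost harmonic maps and the Willmore functional}, Math. Z. 251 (2005).
\bibitem{Mo} R. Moser, \emph{A variational problem pertaining to biharmonic maps}, Comm. Partial Differential Equations 33 (2008).
\bibitem{NV} A. Naber and D. Valtorta, \emph{Energy identity for stationary harmonic maps}, arXiv:2401.02242.
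\bibitem{Pr} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987).
\bibitem{Sch} C. Scheven, \emph{An optimal partial regularity result for minimizers of an intrinsically defined second-order functional}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{Tao} T. Tao, \emph{Geometric renormalization of large energy wave maps}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2004).
\bibitem{WZ} C. Wang and S. Zheng, \emph{Energy identity of approximate biharmonic maps to Riemannian manifolds and its application}, J. Funct. Anal. 263 (2012).
\end{thebibliography}
\end{document}
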